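\documentclass{article}
\usepackage{times,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newenvironment{proof}{\noindent{\bf Proof: }}{\hfill$\Box$\medskip}
\newcommand{\eso}{\mathrm{ESO}}
\newcommand{\ack}{\exists^*\forall\exists^*}

\begin{document}
\title{Local and One-Variable Atoms: Existential Second-Order Logic
over Trees, Infinite Words and Ordered Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eiter, Gottlob and Gurevich classified the prefix classes of existential
second-order logic over finite words with successor. Their main theorem says
that sentences with first-order prefix $\ack$ define only regular languages,
whatever the arities of the quantified relations. The corresponding questions
for trees, for infinite words and for words with a linear order were left open.
We show that such sentences have monadic equivalents on all structures of
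bounded degree, and on finite and infinite words with order. This yields the
complete prefix classification for ranked trees, for infinite words, and for
words with successor and order. Without order, we further show that
satisfiability for this prefix is NEXPTIME-complete on finite words and
2-DEXPTIME-complete on finite binary trees.
\end{abstract}

\section{Introduction}

Monadic second-order logic defines exactly the regular languages of words and
trees, finite or infinite~\cite{thomas}. Existential second-order logic, whose
quantified relations have arbitrary arity, defines all of NP~\cite{fagin}.
A classical way to locate the boundary between the two is to restrict the
first-order quantifiers. The class $\eso(Q)$ consists of the sentences
$\exists\bar R\,Q\,\varphi$ with first-order prefix $Q$ and quantifier-free
$\varphi$.

Eiter, Gottlob and Gurevich~\cite{egg} carried this out for finite words with
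successor. The classes $\eso(\ack)$ and $\eso(\exists^*\forall\forall)$ define
only regular languages, and every prefix not covered by these two defines
NP-complete ones. The difficult case is $\ack$. Here each position may pick
witnesses anywhere in the word and record facts about them in relations of high
arity. Three extensions were left open, and are listed in the
survey~\cite{egs}: trees, infinite words, and words with a linear order. We know
of no earlier solution to any of them. The classification for graphs~\cite{gks}
concerns arbitrary graphs, where $\ack$ is already NP-hard. Shelah~\cite{shelah}
decided satisfiability for this prefix with one unary function, but there the
model may be rebuilt freely, whereas here the structure is given.

We answer the three questions, taking trees to be ranked and equipped with
their child relations. On structures of bounded degree, finite or infinite,
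every sentence of $\eso(\ack)$ is effectively equivalent to a monadic one. The
same holds on words with order. In each case the boundary of regularity turns
out to be the one found in~\cite{egg}.

Our decomposition of tuples is modeled on the work of Seidl and Verma~\cite{sv} on flat and
one-variable clauses. They decompose one-variable terms and move the factors
into the names of fresh unary predicates. All remaining interaction takes place
on a finite stock of ground terms, and instantiated atoms are handled by
propositional reasoning. We treat the atoms of the quantified relations in a similar
way. Their stock of ground terms can be read off the clauses. Ours depends on
the structure, and must be produced by rerouting witnesses. For this we use the
sunflower argument of Erd\H os and Rado~\cite{er}. Bounding the distant witnesses
through transversals is also part of the proof in~\cite{egg}. Exceptional
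elements that keep their witnesses, and a cyclic choice among three groups, are
borrowed from the model construction for two-variable logic~\cite{gkv}. What we
add is a counting argument that bounds the exceptional elements, and a
refinement with two thresholds that copes with the order.

\noindent{\bf Outline:}
Section~\ref{sec:sol} restates truth of a sentence as a propositional
consistency problem. Section~\ref{sec:ov} gives the translation to unary
predicates, assuming that distant witnesses are few. This assumption is
established for bounded degree in Section~\ref{sec:deg} and for ordered words in
Section~\ref{sec:ord}. Section~\ref{sec:class} derives the classification, and
Section~\ref{sec:sat} the complexity of satisfiability.

\section{Witnesses and Solutions}
\label{sec:sol}

Structures are countable and have a finite relational signature, whose
relations we call {\em built-in}. Equality is always available. Two distinct
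elements are {\em adjacent} if they occur together in a tuple of a built-in
relation. {\em Distance} and {\em degree} refer to this graph. A {\em word},
finite or of length $\omega$, has unary letter predicates and the successor
relation. A {\em tree} has letter predicates and relations
$\mathit{Child}_1,\ldots,\mathit{Child}_k$ for a fixed $k$. Unary predicates for
end positions, root and leaves may be added. An {\em ordered word} also has the
relation $<$. {\em The order is always ignored in adjacency, distance and
degree}, so ordered words have degree at most $2$. A sentence is {\em monadic}
if it consists of existential set quantifiers followed by a first-order formula.
Monadic sentences define regular languages of words and trees,
effectively~\cite{thomas}.

Fix a degree bound $d$ and a sentence
\[\Phi=\exists\bar R\;\exists\bar z\,\forall x\,\exists\bar y\;\varphi .\]
Let $n\ge2$ bound the number of first-order variables and the arities of the
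$\bar R$. We assume these arities positive, since a zero-ary $R$ can be replaced
by $R(z)$ for a new leading variable $z$.

A {\em pattern} consists of a built-in structure $V$, a map from the first-order
variables onto $V$, and truth values for the $\bar R$-atoms of $\varphi$ under
this map, such that $\varphi$ is true. The elements of $V$ are called
{\em points}. The truth values form a consistent set of literals
$\pm R(\bar v)$ over the points. Up to isomorphism there are finitely many
patterns, say $p$. On words and trees $p$ is at most exponential in $|\Phi|$.

Given a structure and values $\bar c$ for $\bar z$, a {\em witness} for an
element $a$ is a pattern together with an isomorphism $h$ from $V$ onto an
induced substructure, such that $h(x)=a$ and $h(\bar z)=\bar c$. For each
literal $\pm R(\bar v)$ of the pattern, the witness {\em demands}
$\pm R(h\bar v)$. A {\em solution} is a choice of $\bar c$ and of one witness for
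every element, such that no atom is demanded with both signs. Reading ground
atoms as propositional variables, we obtain:

\begin{lemma}
\label{lem:sol}
A structure satisfies $\Phi$ iff it has a solution.
\end{lemma}

The {\em home points} of a pattern are those in the connected component of $x$.
The other points are {\em remote}. In a solution, $W_a$ denotes the image of the
witness of $a$. The {\em home} $H_a$ is the image of its home points, and the
other elements of $W_a$ are the {\em remote elements} of $a$. Any two elements of
a home are at distance less than $n$. Hence every element lies in at most
\[D=(d+1)^n\]
homes, and a set of at most $n$ elements meets at most $nD$ homes.

\section{One-Variable Atoms: Decomposition of Tuples}
\label{sec:ov}

An atom inside a home can be stored in a unary predicate at one of its
arguments. This remains possible if the atom also mentions elements from a fixed
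finite set. For instance, on words the atom $R(a,a+1,k)$, with $k$ fixed, can be
stored at $a$ in a predicate whose name records $R$ and the terms $(x,x+1,k)$.
Infinite ordered words need slightly more, because $\forall x\exists y\;x<y$
cannot be served by finitely many values of $y$.

Accordingly call a solution {\em $m$-local} if there are a set $K$ of at most
$m$ elements and a set $F$ such that every remote element of every $a$
\begin{itemize}
\item lies in $K$, or
\item is among the first $m$ elements of $F$ to the right of $a$.
\end{itemize}
The second alternative is allowed only in ordered words.

\begin{lemma}
\label{lem:mon}
From $\Phi$, $d$ and $m$ one can compute a monadic sentence $\Phi_m$ which holds
in a structure of degree at most $d$, or in an ordered word, iff there is an
$m$-local solution.
\end{lemma}
\begin{proof}
The sentence quantifies over $\bar c$, over elements $k_1,\ldots,k_m$ listing
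$K$, over $F$, and over a coloring with $(d+1)^{2n}$ colors in which distinct
elements at distance at most $2n$ have different colors. A greedy choice shows
that such a coloring exists. We use the following {\em terms} in one variable
$x$:
\begin{itemize}
\item $x$ itself, and the names $k_1,\ldots,k_m$;
\item for each color, the element of that color within distance $n$ of $x$;
\item in ordered words, the $i$-th element of $F$ to the right of $x$, for
$i\le m+n$.
\end{itemize}
Each term denotes a first-order definable partial function. A {\em shape} is a
tuple of at most $n$ terms, one of which is $x$. Fix an enumeration of the
shapes. Suppose a tuple $\bar t$ equals $\bar s[b]$ for some shape $\bar s$ and
element $b$. For the first such shape, call $(\bar s,b)$ the {\em decomposition}
of $\bar t$. The element $b$ is determined by $\bar s$, being an entry of
$\bar t$. Decomposition is first-order definable, and distinct tuples have
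distinct decompositions.

Every tuple $\bar t$ demanded by an $m$-local witness of $a$ has a
decomposition. If all entries lie in $K$, any entry can serve as $b$. Otherwise
let $b$ be an entry outside $K$, in ordered words the leftmost one. If
$b\in H_a$, then the other home entries are within distance $n$ of $b$, and the
remote entries outside $K$ are among the first $m+n$ elements of $F$ after $b$.
If $b\notin H_a$, then $b$ lies to the right of $H_a$. All other entries outside
$K$ are then equal to $b$ or among the first $m$ elements of $F$ after it.

Introduce a unary predicate $R\bar s$ for each $R$ and each shape $\bar s$. Let
$\Phi_m$ say that these predicates can be chosen so that every element has a
witness obeying the locality condition whose demands are true, where
$R(\bar t)$ is read as $R\bar s(b)$ for the decomposition $(\bar s,b)$ of
$\bar t$. Since decomposition is an injective function, such predicates exist iff
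the demands are consistent.
\end{proof}

It remains to turn an arbitrary solution into an $m$-local one, for some $m$
independent of the structure.

\section{Bounded Degree: Rerouting of Witnesses}
\label{sec:deg}

Fix a solution. We would like all elements with the same pattern to share their
remote elements. This may fail for two reasons. A remote element may be hard to
replace, and an atom linking a home to a new remote element may be in use
already. We first isolate the remote elements that we shall not replace.

A {\em class} is a nonempty set of elements with the same pattern, together with
a set of remote points on which all their witnesses agree. These are the
{\em kernel points}, and their values form the {\em kernel}. The other remote
points are {\em open}. For a set $U$ of open points, the {\em petal} of a member
on $U$ is the image of $U$ under its witness. When counting pairwise disjoint
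petals we allow repetitions. Thus for $U=\emptyset$ there are arbitrarily many.

\begin{lemma}
\label{lem:split}
Let $X$ be a subset of a class and $U$ a set of open points. If $X$ does not
have $t$ members with pairwise disjoint petals on $U$, then $X$ can be
partitioned into at most $n^2t$ classes, each with one more kernel point.
\end{lemma}
\begin{proof}
We may assume $X\ne\emptyset$, so that $U\neq\emptyset$. The union $Z$ of a
maximal family of disjoint petals has fewer than $nt$ elements. Each member of
$X$ sends some point of $U$ into $Z$. Choose one such point for each member, and
group the members by that point and its value.
\end{proof}

A {\em team} is a subset of a class, together with a set of open points and a
list of $N$ pairwise disjoint petals on these points, taken from members of the
class. These are its {\em near petals}. The number $N$ will be chosen below.
Suppose the structure is partitioned into finitely many teams. The kernel and
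the near petals of an element are those of its team. Let $K_0$ be the union of
all kernels and near petals.

The elements close to $K_0$ will keep their witnesses. These witnesses may spoil
the petals of other elements, which must then keep theirs too. The next lemma
shows that this does not go on for long. Given a set $S$, say that a near petal
of $a$ is {\em blocked for $a$} if some $W_b$ with $b\in S$ meets both $H_a$ and
that petal.

\begin{lemma}
\label{lem:special}
There is a set $S$ with $|S|\le2(d+1)D|K_0|$ such that for every $a\notin S$,
the home $H_a$ has distance more than $1$ from $K_0$, and fewer than $2n^2D$
near petals are blocked for $a$.
\end{lemma}
\begin{proof}
Start with the set $S_0$ of elements whose home is within distance $1$ of
$K_0$. Then $|S_0|\le(d+1)D|K_0|$. As long as some element outside $S$ has at
least $2n^2D$ blocked petals, add it to $S$.

A set $W_b$ meets at most $nD$ homes, and at most $n$ near petals of any one
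team. Hence each $b\in S$ accounts for at most $n^2D$ pairs of an element and a
petal blocked for it. After $j$ additions we therefore have
$2n^2Dj\le n^2D(|S_0|+j)$, that is, $j\le|S_0|$.
\end{proof}

\begin{lemma}
\label{lem:deg}
One can compute $m$ from $\Phi$ and $d$ such that every structure of degree at
most $d$ with a solution has an $m$-local solution. On words and on binary
trees, $m$ is at most exponential in $|\Phi|$.
\end{lemma}
\begin{proof}
Put $N=3n^2D$. Start with one class for each pattern in use, without kernel
points. Split by Lemma~\ref{lem:split} every class that lacks $N$ disjoint petals
on the set of all its open points. After at most $n$ rounds we have at most
$p(n^2N)^n$ classes, each of which is a team. Take $S$ from
Lemma~\ref{lem:special}.

The elements of $S$ keep their witnesses. The others are treated one after
another. Each $a\notin S$ keeps its pattern, home and kernel, and takes the
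values of its open points from a near petal $P_a$ such that:
\begin{enumerate}
\item[(i)] $P_a$ is not blocked for $a$;
\item[(ii)] for every other $b\notin S$ whose home meets $H_a$, the petal $P_a$
avoids the kernel of $b$, and avoids $P_b$ if that has been chosen already.
\end{enumerate}
Condition (i) excludes fewer than $2n^2D$ petals and (ii) at most $n^2D$, so a
choice exists. The result is a witness, since $H_a$ is neither adjacent to $K_0$
nor meets it. By (ii), if $a,b\notin S$ are distinct and their homes meet, then
$P_a$ contains no new remote element of $b$, whichever was treated first.

We check consistency. Call a demand {\em old} if it was made by some element in
the original solution. Old demands agree with each other. A demand of
$a\notin S$ without an entry in $P_a$ was made by $a$ before. One without an
entry in $H_a$ was made by the member that supplied $P_a$. So consider a demand
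of $a$ with entries $u\in H_a$ and $e\in P_a$. We claim that the new witness of
no $b\neq a$ contains both $u$ and $e$.
\begin{itemize}
\item If $b\in S$, then $P_a$ would be blocked for $a$.
\item If $b\notin S$, then the remote elements of $b$ lie in $K_0$ and its home
avoids $K_0$. As $u\notin K_0$ and $e\in K_0$, we would have $u\in H_b$ and $e$
remote for $b$. This contradicts (ii).
\end{itemize}
The demands of $a$ itself are consistent, so we have a solution. Its remote
elements lie in $K_0\cup\bigcup_{b\in S}W_b$. The size of this set is at most
$|K_0|+n|S|$, and $|K_0|\le n(N+1)p(n^2N)^n$.
\end{proof}

With Lemmas~\ref{lem:sol} and~\ref{lem:mon} this gives:

\begin{theorem}
\label{th:deg}
For every $d$, each sentence of $\eso(\ack)$ is effectively equivalent to a
monadic sentence on the structures of degree at most $d$, finite or infinite.
In particular it defines a regular language of finite trees, of infinite trees,
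and of $\omega$-words.
\end{theorem}

\begin{example}
The degree bound cannot be dropped. Take a clique on $k$ vertices, subdivide
each edge by a vertex labeled $A$, and add $l$ isolated vertices labeled $B$.
The sentence
\[\exists R\,\forall x\,\exists u,v,w\;\big(A(x)\to E(x,u)\wedge E(x,v)\wedge
B(w)\wedge R(w,u)\wedge\neg R(w,v)\big)\]
holds iff the clique vertices can be given distinct subsets of $B$, that is, iff
$k\le2^l$. No monadic sentence expresses this. For a given sentence, the number
of isolated vertices is irrelevant above a threshold independent of $k$.
\end{example}

\section{Linear Order: Near and Far Petals}
\label{sec:ord}

Now fix a solution on an ordered word, so $d=2$. Homes are intervals, and each
remote point is a {\em left} or a {\em right} point. An element can no longer
take all its remote elements from another member of its class, since they might
lie on the wrong sides. It can, however, take the two sides from different
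members:
\begin{quote}
$(*)$ If $r\le a\le r'$ have the same pattern, then the left part of the witness
of $r$, the home of $a$, and the right part of the witness of $r'$ together form
a witness for $a$.
\end{quote}
This creates new demands linking a left element to a right one. They do not
mention the home, so the counting of Lemma~\ref{lem:special} does not protect
them. We protect them by taking one of the two sides from a supply that is large
compared with the number of classes. We cannot ask for such a supply on both
sides, because the first members of a class may always have few choices on their
left. For the other side we therefore keep a constant threshold. Put
\[\begin{array}{ll}
M=3n^2D+n, & N=3M+n^2D,\\[2pt]
C=2n(N+1)(1+6nD), & L(s)=(8n+1)(C+6Mn)s+N.
\end{array}\]

A {\em left petal} is a petal on all open left points, and similarly on the
right. The {\em left count} of a member $a$ of a class is the supremum of the
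numbers of pairwise disjoint left petals of members $r\le a$. The {\em right
count} is defined with members $r\ge a$. Along a class, left counts do not
decrease and right counts do not increase.

We maintain a list of classes, each with a subset of {\em active} members. The
active sets partition the word. Counts always refer to all members of a class,
active or not. Initially there is one class for each pattern in use, without
kernel points, and all members of a newly created class are active. Let $s$ be
the current length of the list. Two steps are applied as long as possible.
\begin{description}
\item[Trim.] Take a class not yet trimmed. Deactivate its members with left or
right count below $N$.
\item[Dissolve.] Take a trimmed class with an active member $a$ whose two counts
are both below $L(s)$. Deactivate all its members. Those up to $a$ have left
count below $L(s)$, and those after $a$ have right count below $L(s)$.
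\end{description}
A set of members with left count below $t$ cannot have $t$ disjoint left petals,
and similarly on the right. So in both steps Lemma~\ref{lem:split} distributes
the newly deactivated elements into at most $2n^2L(s)$ classes with fewer open
points. These are appended to the list.

\begin{lemma}
\label{lem:term}
The process terminates, and the final value of $s$ has a bound computable from
$\Phi$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:term}.
\end{proof}

From now on $s$ is the final value. Every element is active in one class. Both
its counts there are at least $N$, and one of them is at least $L(s)$.

\begin{lemma}
\label{lem:ord}
One can compute $m$ from $\Phi$ such that every finite or infinite ordered word
with a solution has an $m$-local solution.
\end{lemma}
\begin{proof}
{\em Teams.} The active members of a class with right count at least $L(s)$ form
a team, if there are any. Its near petals are $N$ disjoint left petals of members
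not exceeding the first element of the team. For this team, right petals are
called {\em far}. The remaining active members form a second team, with the roles
of left and right exchanged. In an infinite class no right point is a kernel
point, and all right counts are infinite, so the second team is empty.

Call a team {\em unbounded} if its class is infinite and has right points, and
{\em bounded} otherwise. A bounded team has $L(s)$ pairwise disjoint far petals,
each of which can be combined with any near petal to give a witness for any
member. For a finite class this follows from $(*)$ and the count of the extreme
member of the team. For an infinite class the far petals are empty.

There are at most $2s$ teams. Take $S$ from Lemma~\ref{lem:special}, and let
$K_1=K_0\cup\bigcup_{b\in S}W_b$. Then $|K_1|\le Cs$.

\smallskip\noindent
{\em Options.} An {\em option} of a team consists of a near petal $P$ and a far
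petal $Q$. The options of each team are numbered consecutively, and the
{\em index} of an option is its number modulo $3$.

First give each bounded team $3M$ options. Choose each far petal at distance more
than $4n$ from $K_1$ and from all far petals chosen earlier. At most
$(8n+1)(C+6Mn)s<L(s)$ positions are forbidden, and each excludes at most one
candidate, so this is possible. Then serve the unbounded teams in cyclic order,
forever. Here each new far petal lies wholly to the right of $K_1$ and of all
earlier far petals, again at distance more than $4n$.

Having chosen $Q$, choose $P$ from the list of near petals so that it is a
different entry from those of the preceding $3M-1$ options of the team, and so
that
\begin{quote}
$(**)$ $P$ avoids the kernel of every element whose home meets $Q$.
\end{quote}
These conditions exclude fewer than $3M+n^2D=N$ entries.

All options of a bounded team are {\em available} to its members. To a member
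$a$ of an unbounded team we make available the first $3M$ options whose far petal
lies wholly to the right of $H_a$ and is not adjacent to it. In either case the
available options give witnesses for $a$, their petals are pairwise disjoint, and
there are $M$ of each index.

\smallskip\noindent
{\em Rerouting.} Say that $a$ {\em touches} an option if its far petal contains
a position within distance $2n$ of $a$. An element touches at most one option.

The elements of $S$ keep their witnesses. From left to right, each $a\notin S$
chooses an available option $o_a=(P_a,Q_a)$. If $a$ touches an option of index
$i$ it chooses among those of index $i+1$ modulo $3$, and otherwise among those
of index $0$. In particular $a$ does not touch $o_a$. We also require:
\begin{enumerate}
\item[(i)] $P_a$ is not blocked for $a$;
\item[(ii)] for every other $b\notin S$ whose home meets $H_a$, the set
$P_a\cup Q_a$ avoids the kernel of $b$, and avoids $P_b\cup Q_b$ if that has been
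chosen already;
\item[(iii)] if $a$ touches an option $o$, then $P_a$ avoids the near petal of
$o$ and the kernel of its team.
\end{enumerate}
These exclude fewer than $2n^2D+n^2D+n=M$ options, so a choice exists. The new
witness of $a$ consists of its home, its kernel, $P_a$ and $Q_a$.

\smallskip\noindent
{\em Consistency.} Recall that kernels and near petals lie in $K_0$, that far
petals avoid $K_1$, and that $H_a$ avoids $K_0$ for $a\notin S$. A demand of
$a\notin S$ meeting at most one of $H_a$, $P_a$, $Q_a$ is old. Two kinds remain.

A {\em home demand} of $a$ has entries $u\in H_a$ and $e\in P_a\cup Q_a$. Suppose
that the new witness of some $b\neq a$ contains both $u$ and $e$. If $b\in S$,
then $e\notin Q_a$, so $P_a$ is blocked for $a$, contrary to (i). If $b\notin S$,
then $u\in H_b$ or $u\in Q_b$, because $u\notin K_0$.
\begin{itemize}
\item Let $u\in H_b$. By (ii), $e$ is not remote for $b$, so $e\in H_b$. Then
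$e\notin K_0$, hence $e\in Q_a$. Also $|e-a|\le|e-u|+|u-a|<2n$. So $a$ touches
$o_a$, which is impossible.
\item Let $u\in Q_b$ and $e\in P_a$. Then $a$ touches $o_b$. As $e\in K_0$, it
lies in $P_b$ or in the kernel of $b$, contrary to (iii).
\item Let $u\in Q_b$ and $e\in Q_a$. Then $a$ touches $o_b$, so $o_a\neq o_b$.
Hence $e\notin K_0\cup Q_b$, and so $e\in H_b$. Thus $b$ touches $o_a$. Each of
the two indices is now the other plus one, which is impossible modulo $3$.
\end{itemize}
So the atom of a home demand is demanded by no other element.

A {\em cross demand} of $a$ has entries $e\in P_a$ and $e'\in Q_a$, and no entry
in $H_a$. Suppose $b\ne a$ makes a demand on the same atom. By what we have just
shown, this is not a home demand of $b$. Since $e'\notin K_1$, we have
$b\notin S$, and $e'\in H_b$ or $e'\in Q_b$.
\begin{itemize}
\item If $e'\in H_b$, then $e\notin P_b$, as the demand is not a home demand.
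Since $e\in K_0$, it lies in the kernel of $b$. This contradicts $(**)$.
\item If $e'\in Q_b$, then $o_a=o_b$. The two witnesses have the same pattern and
agree on all remote points. Hence the two demands have the same sign.
\end{itemize}
Thus we have a solution.

\smallskip\noindent
{\em Locality.} Let $K$ consist of $K_1$ and the far petals chosen for the
bounded teams, so that $|K|\le(C+6Mn)s$. Let $F$ be the union of the far petals
chosen for the unbounded teams. For a given $a$, at most one of the latter petals
contains both a position after $a$ and a position not exceeding $\max H_a+1$. The
options available to $a$ occur within the next $3M$ rounds of the cyclic order.
So $Q_a$ lies among the first $n(6Ms+1)$ elements of $F$ after $a$. By
Lemma~\ref{lem:term} both quantities have a computable bound $m$.
\end{proof}

Applying Lemma~\ref{lem:mon} again, we obtain:

\begin{theorem}
\label{th:ord}
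On ordered words, finite or infinite, each sentence of $\eso(\ack)$ is
effectively equivalent to a monadic sentence, and so defines a regular language.
\end{theorem}

\section{The Remaining Prefixes}
\label{sec:class}

The second regular class of~\cite{egg} needs no assumption on the structure. We
recall the reason. Consider
$\exists\bar R\,\exists\bar z\,\forall x\forall y\,\varphi$ and fix values
$\bar c$. Atoms with at most one element outside $\bar c$ can be stored in unary
predicates, as in Lemma~\ref{lem:mon}. An atom with two distinct elements $a,b$
outside $\bar c$ occurs only in the instances $\varphi(a,b)$ and $\varphi(b,a)$.
Such atoms can be chosen independently for each pair $\{a,b\}$. The existence of
a suitable choice is a finite disjunction over truth values. Hence the sentence
has a monadic equivalent on all structures.

For the other prefixes we use the following result of~\cite{egg}. If $Q$ has at
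least two universal quantifiers and is not in $\exists^*\forall\forall$, then
$\eso(Q)$ defines both a non-regular and an NP-complete language of finite words
with successor and with constants for the two end positions.

\begin{theorem}
\label{th:class}
Consider finite trees, infinite trees, $\omega$-words, ordered finite words, or
ordered $\omega$-words. If $Q$ has at most one universal quantifier or lies in
$\exists^*\forall\forall$, then $\eso(Q)$ defines only regular languages.
Otherwise it defines a non-regular language and, in the finite cases, an
NP-complete one.
\end{theorem}
\begin{proof}
The first part follows from Theorems~\ref{th:deg} and~\ref{th:ord} and the
argument above. For the second part take a sentence from~\cite{egg}. We may
disregard words of length below two.

Mark the two end positions by special letters. The constants can then be removed
without changing $Q$. In an $\bar R$-atom, distinguish cases according to which
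arguments are end positions, and move these arguments into the name of a fresh
relation. A built-in atom with a constant has at most one variable. Replace it by
a fresh predicate, whose meaning is fixed by a $\forall\forall$ axiom. Such
axioms can be merged into the matrix because $Q$ has two universal quantifiers.

Now write the word along the leftmost branch of a tree, or as a prefix of an
$\omega$-word. Label any further nodes by a padding letter, and relativize the
quantifiers to the unpadded nodes. This preserves $Q$. If the resulting language
were regular, an automaton for it would give one for the original language. In
the finite cases the encoding is a polynomial-time reduction, and membership in
NP holds for every existential second-order sentence.
\end{proof}

\section{Complexity of Satisfiability}
\label{sec:sat}

Without order, Lemma~\ref{lem:deg} gives an exponential value of $m$. This is
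enough for optimal bounds, provided we store only the atoms that are actually
demanded.

\begin{theorem}
\label{th:sat}
Satisfiability for $\eso(\ack)$ is NEXPTIME-complete on finite words and
2-DEXPTIME-complete on finite binary trees.
\end{theorem}
\begin{proof}
Take an $m$-local solution. Give distinct names to the elements of $K$, to which
we add $\bar c$ and, in a word, the end positions. The {\em record} of an element
consists of its pattern and the names of its remote elements. It determines the
witness, since a connected pattern embeds into a word or tree in at most one way
once the value of $x$ is fixed. There are exponentially many records. The
{\em table} lists $\bar c$, the built-in relations on $K$, and truth values for
the $\bar R$-atoms over $K$. It has exponential size.

A word or tree annotated with names and records describes a solution consistent
with a given table iff each name of the table occurs exactly once and the
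following hold.
\begin{enumerate}
\item Each named node has the labels and the named neighbors listed in the table.
\item Each record describes a witness whose demands over $K$ agree with the
table.
\item Elements whose homes meet make no opposite demands.
\end{enumerate}
These conditions suffice because an unnamed entry of a demanded atom lies in the
home of every element demanding it. Given the table, each condition concerns only
the annotation within distance $3n$ of one node.

In a word, suppose a stretch without names contains two occurrences of the same
annotated factor of length $6n+1$. Deleting the part from the start of the first
up to just before the start of the second creates no new factor of that length,
so the conditions are preserved. Hence a shortest model has exponential length.
We guess it together with a solution.

On trees, a bottom-up automaton guesses the annotation. Its state holds the
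table, the set of names used in the current subtree, and the top $6n+1$ annotated
levels of that subtree. It has doubly exponentially many states, and emptiness is
decidable in time polynomial in its size.

For the lower bound on words, satisfiability of relational $\ack$ sentences with
equality is NEXPTIME-complete~\cite{kv}, and these sentences have the finite
model property~\cite{bgg}. It suffices to quantify their relations
existentially. For the lower bound on trees see Appendix~\ref{app:hard}.
\end{proof}

\section{Conclusion}

We have extended the prefix classification of existential second-order logic to
ranked trees, to infinite words and to ordered words. In each case the witnesses
of a $\ack$ sentence can be rerouted until only one-variable atoms are needed,
and these can be stored in unary predicates. For bounded degree the argument uses
no other property of the structure, and it gives the exact complexity of
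satisfiability on finite words and trees.

Our results do not cover trees with the descendant order, or trees of unbounded
degree with a parent relation. For words with order but without successor,
Theorem~\ref{th:ord} applies, but we have not shown the negative part of
Theorem~\ref{th:class}. Finally, the bound in Lemma~\ref{lem:term} grows like the
Ackermann function, and we do not know whether ordered words admit an elementary
translation.

\appendix

\section{Proofs of Section~\ref{sec:ord}}
\label{app:term}

We prove Lemma~\ref{lem:term}. A class is treated at most twice, once by trimming
and once by dissolving. A step creates only classes with fewer open points than
the class treated. It raises the length of the list from $s$ to at most
$G(s)=s+2n^2L(s)$. Define monotone functions by
\[\Psi_0(s)=s,\qquad \Psi_{r+1}(s)=(\Psi_r\circ G)^{2s}(\Psi_r(s)).\]
We claim that a sequence of steps which starts from a list of length at most $s$,
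and treats only classes with fewer than $r$ open points, is finite and ends with
a list of length at most $\Psi_r(s)$.

For $r=0$ there is no step. A sequence for $r+1$ creates no class with $r$ open
points. So it contains at most $2s$ steps on such classes. Before, between and
after these steps it consists of sequences for $r$, and the claim follows by
induction.

Every class has fewer than $n$ open points, and the initial list has length at
most $p$. Hence the final length is at most $\Psi_n(p)$.\hfill$\Box$

\section{Proofs of Section~\ref{sec:sat}}
\label{app:hard}

We prove the lower bound on trees in Theorem~\ref{th:sat}. The class 2-DEXPTIME
equals alternating exponential space~\cite{cks}. Take an alternating machine that
halts on all branches, has two transitions from each non-halting configuration,
and uses $2^k$ cells, with $k$ polynomial in the input length. The symbol in the
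scanned cell also records the state.

The sentence has leading variables $z_0\neq z_1$ and $z_2$. It quantifies over
unary predicates $\mathit{Conf},L_0,\ldots,L_k$, and over a $(k+1)$-ary relation
$T_\gamma$ for each cell symbol $\gamma$. The atom $T_\gamma(a,\bar b)$, with
$\bar b\in\{z_0,z_1\}^k$, says that cell $\bar b$ of configuration $a$ holds
$\gamma$. The {\em $i$-th successor} of a node is the $i$-th child of its right
child.

We require that $z_2$ is in $\mathit{Conf}$, that every node in $\mathit{Conf}$
has a left child in $L_0$, and that every node in $L_j$ with $j<k$ has two
children in $L_{j+1}$. A node $x$ in $L_k$ selects its $k+1$ nearest ancestors by
existential quantifiers. Let $a$ be the highest of them. The last $k$ edges of
the path from $a$ to $x$ spell an address $\bar b$. Further existential variables
hold $\bar b$ and its neighboring addresses. The node $x$ requires that
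$T_\gamma(a,\bar b)$ holds for exactly one $\gamma$, and moreover:
\begin{itemize}
\item If $a=z_2$, then $\gamma$ is the initial content of cell $\bar b$.
\item Otherwise $a$ is the $i$-th successor of a node $a'$, and $\gamma$ results
from the cells of $a'$ at and next to $\bar b$ under the $i$-th transition.
\item If $\gamma$ records a non-halting universal state, both successors of $a$
exist and are in $\mathit{Conf}$. For a non-halting existential state, at least
one does.
\item The symbol $\gamma$ does not record a rejecting state.
\end{itemize}
All requirements have the form $\forall x\exists\bar y$, so together they give a
sentence of $\eso(\ack)$ of polynomial size.

An accepting computation tree yields a finite model. Conversely, in any model the
node $z_2$ carries the initial configuration, since all $2^k$ addresses occur
below it. By induction every required successor carries the correct next
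configuration. None of these is rejecting and all branches halt, so the machine
accepts.\hfill$\Box$

\end{document}
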